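\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\KL}{KL}

\title{Short rainbow cycles and rainbow subdivisions\\ in proper edge-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. In 2007, Keevash, Mubayi, Sudakov and Verstra\"ete asked what average degree forces a rainbow cycle in a properly edge-coloured graph on $n$ vertices. Alon, Buci\'c, Sauermann, Zakharov and Zamir proved that $C\log n\log\log n$ suffices, and Lin recently obtained $C=8+o(1)$. We lower the constant to $3+o(1)$ and find a rainbow cycle of length at most $5\log n$.

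We also show that, for every fixed $t$, average degree $O(\log n\log\log n)$ forces a rainbow subdivision of $K_t$ on $O(\log n)$ vertices. The best previous degree bound, due to Kuang and Wang, was $O(\log n(\log\log n)^6)$. Finally, we improve the dependence on $\eps$ in a theorem of Janzer and Sudakov on almost rainbow cycles from $1/\eps$ to $\log(1/\eps)$. We do not remove the $\log\log n$ factor for rainbow cycles.
\end{abstract}

\section{Introduction}

Many extremal problems ask how dense a structure must be before some dependency among its elements becomes unavoidable. Often the structure is a graph, the dependency is a cycle, and colours on the edges record where each edge came from. In a Cayley graph, for instance, an edge is coloured by its generator. Colourings arising in this way are usually \emph{proper}, meaning that edges with a common endpoint have different colours. A subgraph is \emph{rainbow} if its edges have distinct colours. Rainbow cycles encode relations in groups \cite{ABSZZ}, and they are used to bound the dimension of locally correctable codes \cite{AG,Lin}.

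Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} asked what average degree guarantees a rainbow cycle in a properly edge-coloured $n$-vertex graph. The hypercube, coloured by direction, shows that $\Omega(\log n)$ is necessary. Das, Lee and Sudakov \cite{DLS} proved an upper bound of $e^{(\log n)^{1/2+o(1)}}$. This was reduced to $O(\log^4n)$ by Janzer \cite{Janzer}, to $(\log n)^{2+o(1)}$ by Tomon \cite{Tomon}, and to $O(\log^2n)$ by Janzer and Sudakov \cite{JS} and by Kim, Lee, Liu and Tran \cite{KLLT}. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} then proved a bound of $C\log n\log\log n$, with $C=10^8$ for large $n$. The best bound to date is due to Lin \cite[Theorem 2.1]{Lin}, who states it with $C=9$ and whose short proof gives $C=8+o(1)$. Neither of the last two theorems bounds the length of the cycle. Our main result improves the constant and gives a cycle of logarithmic length.

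\begin{theorem}\label{thm-main}
Every properly edge-coloured graph on $n\ge3$ vertices with average degree at least $3\log n\,(\log\log n+5)$ contains a rainbow cycle of length at most $5\log n$.
\end{theorem}

At this degree the length is optimal up to a factor of $O(\log\log\log n)$, see Observation~\ref{obs-girth}. We stress that the degree bound still has order $\log n\log\log n$. Whether $O(\log n)$ suffices remains open.

A degree of the same order forces much more than a cycle. Jiang, Methuku and Yepremyan \cite{JMY} initiated the study of rainbow subdivisions of the complete graph $K_t$. After improvements in \cite{JLMY,Tomon,Wang}, Kuang and Wang \cite{KW} obtained the bound $Ct^2\log n(\log\log n)^6$, with paths of length $O(\log n\log\log n)$. For fixed $t$ we reduce both quantities, and the degree needed for subdivisions now has the same order as the best bound for cycles.

\begin{theorem}\label{thm-subdivision}
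Let $t\ge3$ and let $n$ be sufficiently large in terms of $t$. Every properly edge-coloured graph on $n$ vertices with average degree at least $40t^4\log n\log\log n$ contains a rainbow subdivision of $K_t$ in which each edge is replaced by a path of length at most $200t^4\log n$.
\end{theorem}

The hypercube shows that the degree bound is tight up to a factor of $O_t(\log\log n)$. The dependence on $t$ is better in \cite{KW}, where $t$ may also grow with $n$.

The proofs of the bounds above either count homomorphisms or pass to an expander. Ours is of the second kind. From \cite{ABSZZ} we take the random splitting of the palette, and the idea of charging a boundary edge to either the addition or the deletion of its colour. From Lin \cite{Lin} we take the use of the Margulis--Russo formula to turn this charging into a differential inequality. Our main new tool is a vertex-weighted expander that satisfies a logarithmic Sobolev inequality. We combine it with a version of Herbst's argument (see \cite{Ledoux}), in which the exponent varies with time as in the work of Bobkov, Gentil and Ledoux \cite{BGL}.

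The method also gives a trade-off between the degree and the number of repeated colours. Janzer and Sudakov \cite{JS} proved, for $0<\eps<1/2$ and large $n$, that average degree $(8/\eps)\log n$ forces a cycle of some length $L$ with more than $(1-\eps)L$ colours. We improve the dependence on $\eps$ exponentially.

\begin{theorem}\label{thm-almost}
Let $0<\eps<1$. Every properly edge-coloured graph on $n\ge3$ vertices with average degree at least $3\log n\,(\log(1/\eps)+12)$ contains, for some $L$, a cycle of length $L$ with more than $(1-\eps)L$ colours.
\end{theorem}

\subsection{Applications in additive number theory}

A subset of a group is \emph{dissociated} if no non-empty product of distinct elements of the subset, each taken with exponent $\pm1$, is the identity. It was shown in \cite{ABSZZ} that dissociated subsets of a group of order $N$ have size $O(\log N\log\log N)$. Theorem~\ref{thm-main} shows that larger sets satisfy a short relation.

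\begin{corollary}\label{cor-group}
Let $S$ be a subset of a group of order $N\ge2$ with $|S|\ge3\log(2N)(\log\log(2N)+5)$. Then there are distinct $s_1,\dots,s_{2j}\in S$ with $2\le 2j\le5\log(2N)$ such that $s_1s_2^{-1}\cdots s_{2j-1}s_{2j}^{-1}$ is the identity.
\end{corollary}

\medskip
\textbf{Notation.} Graphs are finite and simple, and $\C$ denotes the set of colours. Logarithms are natural, and $z_+=\max(z,0)$. A \emph{$q$-random} subset of a finite set contains each element independently with probability $q$. We abbreviate $A\cup\{c\}$ and $A\setminus\{c\}$ to $A+c$ and $A-c$. The entropy of a probability distribution $\mu$ is $H(\mu)=\sum_u\mu(u)\log(1/\mu(u))$. When a reference distribution $\pi$ is fixed, we write $\KL(\mu)=\sum_u\mu(u)\log(\mu(u)/\pi(u))$, which is non-negative and vanishes only for $\mu=\pi$. Sums over $(u,v)$ run over ordered pairs of adjacent vertices.

\section{Proof overview}

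Fix a vertex $x$ and split the palette randomly into two halves. If some $y\ne x$ can be reached from $x$ by a rainbow walk in each half, then the two walks contain a rainbow cycle. In \cite{ABSZZ,Lin} one finds such a $y$ by passing to an expander and following the set $U$ of vertices reachable with a $q$-random set of colours, as $q$ grows to $1/2$. A boundary edge of $U$ shows either that adding its colour would enlarge $U$, or that deleting its colour would shrink $U$. Expansion therefore forces $U$ to grow.

To control lengths, we replace $U$ by a cost function $\ell$. Each step of a walk costs $1$, and a step whose colour is unavailable or repeated costs an additional $M$. We study the weights $e^{-\beta\ell(y)}$ while increasing $q$ and decreasing $\beta$. These weights change slightly along many edges, and not only across the boundary of $U$. An isoperimetric inequality pays about $\beta$ for each such edge, which would lead to walks of length $\log n\log\log n$. We need an inequality that pays only $\beta^2$.

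To obtain one, we maximise the ratio of degree to entropy over all probability distributions on the vertices. Here an edge is counted according to the harmonic mean of the weights of its endpoints. The maximiser satisfies a logarithmic Sobolev inequality. The weights also compensate for irregular degrees, which cost a factor of $2$ in the unweighted argument. A further saving in the constant comes from Lemma~\ref{lem-matching}, which charges the addition and the deletion of a colour to disjoint parts of its influence.

The outcome is that the average cost is $O(\log n)$ as soon as the average degree is about $3\log n\log M$. Taking $M=5\log n$ excludes all penalised steps and gives Theorem~\ref{thm-main}. Taking $M$ of order $1/\eps$ gives Theorem~\ref{thm-almost}. For Theorem~\ref{thm-subdivision} we sample vertices as well as colours, as in \cite{Tomon}, and use the $t$ heaviest vertices as branch vertices.

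\section{Weighted expanders}\label{sec-expanders}

Let $\psi(s)=4s^2/(1+s)^2$. For $s\ge0$ we have
\begin{equation}\label{eq-psi}
\psi(s)\le4,\qquad \psi(s)\le s,\qquad \psi(s)\le\tfrac53\log(1+s).
\end{equation}
The first two bounds are immediate. With $z=s/(1+s)$, the third says that $-\log(1-z)-2.4z^2\ge0$ on $[0,1)$. This function vanishes at $0$ and is initially increasing. Its only local minimum in $(0,1)$ is at $z=1/2+1/\sqrt{24}$, where its value exceeds $0.02$.

Given a graph $\Gamma$ and a positive probability distribution $\pi$ on its vertices, define
\[\psi(u,v)=\psi\Big(\frac{\pi(v)}{\pi(u)}\Big)=\frac{4\pi(v)^2}{(\pi(u)+\pi(v))^2}\qquad\text{and}\qquad d_\pi(u)=\sum_{v:\,uv\in E(\Gamma)}\psi(u,v).\]
If $\pi$ is uniform, then $d_\pi(u)$ is the degree of $u$.

\begin{definition}\label{def-expander}
Let $\lambda,h>0$. The pair $(\Gamma,\pi)$ is a \emph{$(\lambda,h)$-expander} if the following hold.
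\begin{itemize}
\item[(i)] Every vertex $u$ satisfies $d_\pi(u)=\lambda(\log(1/\pi(u))+h)$.
\item[(ii)] For every $g:V(\Gamma)\to(0,\infty)$, the probability distribution $\mu$ proportional to $\pi g$ satisfies
\[\lambda\KL(\mu)\le\sum_{(u,v)}\mu(u)\psi(u,v)\Big(1-\frac{g(v)}{g(u)}\Big)_+^2.\]
\end{itemize}
\end{definition}

Finding an expander by maximising a density ratio goes back to Koml\'os and Szemer\'edi \cite{KS}. The ratio of the average degree to the logarithm of the order is used in \cite{Wang,ABSZZ,Lin}. The next lemma is a weighted version of that argument.

\begin{lemma}\label{lem-expander}
Let $G$ have $n$ vertices and average degree $d>0$, and let $h>0$. Then there is a $(\lambda,h)$-expander $(\Gamma,\pi)$ with $\Gamma\subseteq G$ and $\lambda\ge d/(\log n+h)$.
\end{lemma}

\begin{proof}
For a probability distribution $\mu$ on $V(G)$, let
\[D(\mu)=\sum_{uv\in E(G)}\frac{4\mu(u)\mu(v)}{\mu(u)+\mu(v)},\]
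where a term with denominator zero is zero. The function $D/(H+h)$ is continuous, so it attains its maximum $\lambda$ at some $\pi$. The uniform distribution shows that $\lambda\ge d/(\log n+h)$. Let $\Gamma$ be the subgraph induced by the support of $\pi$.

We have $D(\mu)-\lambda H(\mu)\le\lambda h$ for all $\mu$, with equality at $\pi$. Among distributions supported on $V(\Gamma)$, the point $\pi$ is interior, and the partial derivative of $D$ at $\pi$ in the coordinate $u$ is $d_\pi(u)$. By Lagrange multipliers, $d_\pi(u)=\lambda\log(1/\pi(u))+\kappa$ for some constant $\kappa$. Adding the two orientations of each edge gives
\begin{equation}\label{eq-euler}
\sum_u\pi(u)d_\pi(u)=\sum_{uv\in E(\Gamma)}\frac{4\pi(u)\pi(v)}{\pi(u)+\pi(v)}=D(\pi).
\end{equation}
Since $D(\pi)=\lambda(H(\pi)+h)$, we get $\kappa=\lambda h$. This proves (i).

For (ii), scale $g$ so that $\mu=\pi g$. By (i),
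\begin{equation}\label{eq-degree}
\sum_u\mu(u)d_\pi(u)=\lambda\big(H(\mu)+\KL(\mu)+h\big),
\end{equation}
and so $\lambda\KL(\mu)\le\sum_u\mu(u)d_\pi(u)-D(\mu)$. Consider an edge $uv$ with $g(u)\ge g(v)$, and write $a=\pi(u)$, $b=\pi(v)$, $y=g(u)$ and $z=g(v)$. Its contribution to the last difference is
\[\frac{4ab^2y+4a^2bz}{(a+b)^2}-\frac{4abyz}{ay+bz}=\frac{4a^2b^2(y-z)^2}{(a+b)^2(ay+bz)}\le ay\cdot\frac{4b^2}{(a+b)^2}\cdot\Big(1-\frac zy\Big)^2.\]
Summing over the edges proves (ii).
\end{proof}

\begin{lemma}\label{lem-basic}
Let $(\Gamma,\pi)$ be a $(\lambda,h)$-expander. Then $\Gamma$ is connected, and $\pi(u)\le1/\lambda$ for every vertex $u$.
\end{lemma}

\begin{proof}
If $\Gamma$ is disconnected, some non-constant $g$ is constant on each component, and this contradicts (ii). Next, let $P=1/\pi(u)$. By (i) and the bound $\psi(s)\le s$,
\[\lambda\log P<d_\pi(u)\le P-1\le P\log P.\]
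Hence $P>1$ and $P>\lambda$.
\end{proof}

\section{Preliminaries}\label{sec-prelim}

Throughout this section, $(\Gamma,\pi)$ is a $(\lambda,h)$-expander on at most $n$ vertices, $k=\log n+h$, $M\ge2$ and $0<\beta\le2/3$. We put
\[\tau(\beta)=\min(1,\beta M)\qquad\text{and}\qquad\theta(\beta)=\tau(\beta)+2\beta.\]
For a function $\ell:V(\Gamma)\to[0,\infty)$, let $g=e^{-\beta\ell}$, $Z(\ell)=\sum_u\pi(u)g(u)$ and $\mu_\ell=\pi g/Z(\ell)$. The \emph{excess} of an ordered pair of adjacent vertices is
\[X_\ell(u,v)=\frac{\pi(u)\psi(u,v)}{Z(\ell)}\big(e^{-\beta}g(u)-g(v)\big)_+.\]
It vanishes unless $\ell(v)>\ell(u)+1$. The dependence of these quantities on $\beta$ is suppressed.

\subsection{A lemma for weighted expanders}

\begin{lemma}\label{lem-excess}
Suppose that $\ell(v)\le\ell(u)+1+M$ for all adjacent $u,v$. Then
\[(1-\beta^2)\KL(\mu_\ell)\le\beta^2k+\frac{\theta(\beta)}\lambda\sum_{(u,v)}X_\ell(u,v).\]
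\end{lemma}

\begin{proof}
Given $(u,v)$, let $\xi=(e^{-\beta}-g(v)/g(u))_+$, so that $X_\ell(u,v)=\mu_\ell(u)\psi(u,v)\xi$. The hypothesis gives $\xi\le1-e^{-\beta M}\le\tau(\beta)$. Therefore
\[(1-g(v)/g(u))_+^2\le(\xi+\beta)^2\le\theta(\beta)\xi+\beta^2.\]
Now Definition~\ref{def-expander}(ii) yields
\[\lambda\KL(\mu_\ell)\le\theta(\beta)\sum_{(u,v)}X_\ell(u,v)+\beta^2\sum_u\mu_\ell(u)d_\pi(u).\]
By \eqref{eq-degree}, the last sum is at most $\lambda(k+\KL(\mu_\ell))$.
\end{proof}

\subsection{A lemma for matchings}

The next lemma will be applied to the edges of one colour, with $\ell_0$ and $\ell_1$ the costs without and with that colour. Define
\[m(q)=\max\big\{\tfrac53(1-q),\,4q\big\}.\]
Note that $1\le m(q)\le2$ for $0\le q\le1/2$.

\begin{lemma}\label{lem-matching}
Let $P$ be a set of ordered pairs of adjacent vertices whose underlying edges form a matching (both orientations of an edge may be present). Suppose that $\ell_1\le\ell_0$, and that $\ell_1(v)\le\ell_0(u)+1$ for all $(u,v)\in P$. Then, for $0\le q\le1$,
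\[(1-q)\sum_{(u,v)\in P}X_{\ell_0}(u,v)+q\sum_{(u,v)\in P}X_{\ell_1}(u,v)\le m(q)\log\frac{Z(\ell_1)}{Z(\ell_0)}.\]
\end{lemma}

\begin{proof}
Write $g_i=e^{-\beta\ell_i}$ and $Z_i=Z(\ell_i)$. Define $g_*(v)=\max\{g_0(v),e^{-\beta}g_0(u)\}$ if $(u,v)\in P$ for some $u$, and $g_*(v)=g_0(v)$ otherwise. Let $Z_*=\sum_v\pi(v)g_*(v)$. The hypotheses give $g_0\le g_*\le g_1$.

For $(u,v)\in P$, put $a_{uv}=\pi(u)(e^{-\beta}g_0(u)-g_0(v))_+/Z_0$ and $s_{uv}=\pi(v)/\pi(u)$. Each vertex occurs at most once as a first coordinate and at most once as a second coordinate. Hence $\sum a_{uv}\le1$ and $\sum a_{uv}s_{uv}=Z_*/Z_0-1$. By \eqref{eq-psi} and Jensen's inequality, with the remaining weight placed at $s=0$,
\begin{equation}\label{eq-add}
\sum_PX_{\ell_0}(u,v)=\sum_Pa_{uv}\psi(s_{uv})\le\frac53\sum_Pa_{uv}\log(1+s_{uv})\le\frac53\log\frac{Z_*}{Z_0}.
\end{equation}

If $(u,v)\in P$, then $g_*(u)$ equals $g_0(u)$ or $e^{-\beta}g_0(v)$. In both cases $e^{-\beta}g_*(u)\le g_*(v)\le g_1(v)$, and so $(e^{-\beta}g_1(u)-g_1(v))_+\le g_1(u)-g_*(u)$. Using $\psi\le4$, we obtain
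\begin{equation}\label{eq-delete}
\sum_PX_{\ell_1}(u,v)\le4\,\frac{Z_1-Z_*}{Z_1}\le4\log\frac{Z_1}{Z_*}.
\end{equation}
The logarithms in \eqref{eq-add} and \eqref{eq-delete} are non-negative and add up to $\log(Z_1/Z_0)$. The lemma follows.
\end{proof}

\subsection{Random cost functions}

A \emph{cost family} consists of functions $\ell_\omega:V(\Gamma)\to[0,\infty)$, indexed by the subsets $\omega$ of a finite set $\Omega$, such that $\ell_{\omega'}\le\ell_\omega$ whenever $\omega\subseteq\omega'$. With $\EE_q$ denoting expectation over a $q$-random $\omega$, define
\[F(q,\beta)=-\EE_q\log Z(\ell_\omega),\qquad K(q,\beta)=\EE_q\KL(\mu_{\ell_\omega}),\qquad I_a(\omega)=\log\frac{Z(\ell_{\omega+a})}{Z(\ell_{\omega-a})}\ge0.\]
The function $F$ is smooth, and
\begin{equation}\label{eq-identities}
K=F-\beta\,\partial_\beta F,\qquad -\partial_qF=\sum_{a\in\Omega}\EE_qI_a.
\end{equation}
The first identity holds because $\KL(\mu_\ell)=-\log Z(\ell)-\beta\sum_u\mu_\ell(u)\ell(u)$. The second is the Margulis--Russo formula, which follows from the linearity of the expectation in each individual inclusion probability.

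The following lemma converts a differential inequality for $F$ into a bound on the average cost. We postpone its proof to Section~\ref{sec-integration}.

\begin{lemma}\label{lem-integration}
Let $0\le q_0<q_1\le1$ and $\eta\ge0$, and let $w$ be a positive continuous function on $[q_0,q_1]$ with $\lambda\int_{q_0}^{q_1}dq/w(q)\ge\log M+3$. Suppose that a cost family satisfies
\begin{equation}\label{eq-differential}
(1-\beta^2)K\le\beta^2k+\eta\,\tau(\beta)^2-\frac{\theta(\beta)w(q)}\lambda\,\partial_qF
\end{equation}
for all $q_0\le q\le q_1$ and $0<\beta\le2/3$. Then
\[\EE_{q_1}\sum_y\pi(y)\ell_\omega(y)\le\tfrac32F(q_0,2/3)+0.81k+4\eta M.\]
\end{lemma}

\section{Finding a rainbow cycle}\label{sec-cycle}

Let $(\Gamma,\pi)$ be a properly edge-coloured $(\lambda,h)$-expander, let $M\ge2$ and let $A\subseteq\C$. A step of a walk is \emph{regular} if its colour lies in $A$ and does not occur on an earlier step. Otherwise it is \emph{irregular}. The \emph{$A$-cost} of the walk is its length plus $M$ times its number of irregular steps. Let $\ell_A(x,y)$ be the least $A$-cost of a walk from $x$ to $y$ in $\Gamma$. This is finite by Lemma~\ref{lem-basic}.

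Put $J(p)=\int_0^pdq/m(q)$. The two terms defining $m$ are equal at $q=5/17$, so
\begin{equation}\label{eq-J}
J(1/2)=\frac35\log\frac{17}{12}+\frac14\log\frac{17}{10}>0.34.
\end{equation}

\begin{proposition}\label{prop-cost}
Suppose that $\Gamma$ has at most $n$ vertices, $0<p\le1/2$ and $\lambda J(p)\ge\log M+3$. Then for every vertex $x$, a $p$-random set $A\subseteq\C$ satisfies
\[\EE\sum_y\pi(y)\ell_A(x,y)\le\frac32\log\frac1{\pi(x)}+0.81(\log n+h).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Proposition~\ref{prop-cost}]
Apply Lemma~\ref{lem-expander} with $h=(\log n)/100$. We obtain an expander $(\Gamma,\pi)$ with $\lambda\ge3(\log\log n+5)/1.01>15$. Let $M=5\log n$. By \eqref{eq-J},
\[\lambda J(1/2)\ge\log\log n+5\ge\log M+3.\]
Let $x$ be a vertex of largest weight. Then $1/n\le\pi(x)\le1/15$ by Lemma~\ref{lem-basic}.

Let $A$ be a $1/2$-random set of colours. Its complement $B$ is also $1/2$-random. For each of them, the bound in Proposition~\ref{prop-cost} is at most $2.32\log n$. Hence some outcome satisfies
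\[\sum_y\pi(y)\big(\ell_A(x,y)+\ell_B(x,y)\big)\le4.64\log n.\]
The vertices other than $x$ have total weight at least $14/15$. So there is $y\ne x$ with
\[\ell_A(x,y)+\ell_B(x,y)\le\tfrac{15}{14}\cdot4.64\log n<5\log n=M.\]
The corresponding two walks have no irregular steps. Together they form a closed walk of positive length less than $5\log n$ on which all colours are distinct. Its edges are therefore distinct, and it contains the required cycle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cost}]
The functions $\ell_A=\ell_A(x,\cdot)$ form a cost family with $\Omega=\C$. For every edge $uv$ of colour $c$,
\[\ell_A(v)\le\ell_A(u)+1+M\qquad\text{and}\qquad\ell_{A+c}(v)\le\ell_{A-c}(u)+1.\]
The first inequality is clear. For the second, append $uv$ to a walk to $u$ of least $(A-c)$-cost. If that walk does not use $c$, the new step is regular for $A+c$. Otherwise the new step is irregular, but the first step of colour $c$ has become regular.

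Let $P_c$ be the set of all ordered pairs of colour $c$. Since the colouring is proper, Lemma~\ref{lem-matching} applies to $P_c$ with $\ell_0=\ell_{A-c}$ and $\ell_1=\ell_{A+c}$. Conditioning on $A-c$ and then summing over $c$ gives
\[\EE_q\sum_{(u,v)}X_{\ell_A}(u,v)\le m(q)\sum_c\EE_qI_c=-m(q)\,\partial_qF.\]
Together with Lemma~\ref{lem-excess}, this is \eqref{eq-differential} with $w=m$ and $\eta=0$. As $\ell_A(x)=0$, we have $F(0,2/3)\le\log(1/\pi(x))$. Now apply Lemma~\ref{lem-integration} with $q_0=0$ and $q_1=p$.
\end{proof}

\section{Proof of Lemma~\ref{lem-integration}}\label{sec-integration}

We let $q$ increase as $\beta$ decreases from $2/3$ to $0$, at a speed that cancels the last term of \eqref{eq-differential}. First we check that the interval $[q_0,q_1]$ is long enough. We have
\begin{align*}
\int_0^{2/3}\frac{\theta(b)}{b(1-b^2)}\,db&\le\int_0^{2/3}\min(1/b,M)\,db+\int_0^{2/3}\frac{b+2}{1-b^2}\,db\\
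&=1+\log\frac{2M}3+\frac12\log\frac95+\log5<\log M+3.
\end{align*}
We may therefore define a continuously differentiable function $Q:(0,2/3]\to[q_0,q_1]$ by
\[\lambda\int_{q_0}^{Q(\beta)}\frac{dq}{w(q)}=\int_\beta^{2/3}\frac{\theta(b)}{b(1-b^2)}\,db.\]
Then $Q(2/3)=q_0$ and
\[Q'(\beta)=-\frac{w(Q(\beta))\,\theta(\beta)}{\lambda\beta(1-\beta^2)}.\]

Let $\Phi(\beta)=F(Q(\beta),\beta)/\beta$. By \eqref{eq-identities} and \eqref{eq-differential}, with all functions evaluated at $q=Q(\beta)$,
\[\Phi'(\beta)=-\frac K{\beta^2}+\frac{Q'(\beta)\,\partial_qF}\beta=-\frac{(1-\beta^2)K+\theta(\beta)w(q)\,\partial_qF/\lambda}{\beta^2(1-\beta^2)}\ge-\frac{k+\eta\min(\beta^{-2},M^2)}{1-\beta^2}.\]
We have $\int_0^{2/3}db/(1-b^2)=\frac12\log5<0.81$. Moreover, $1/(1-b^2)\le2$ on $[0,2/3]$, and $\int_0^\infty\min(b^{-2},M^2)\,db=2M$. Since $F$ is non-increasing in $q$, every $0<\beta\le2/3$ satisfies
\[\frac{F(q_1,\beta)}\beta\le\Phi(\beta)\le\Phi(2/3)+0.81k+4\eta M.\]
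Here $\Phi(2/3)=\frac32F(q_0,2/3)$. As $\beta\to0$, the left-hand side tends to $\EE_{q_1}\sum_y\pi(y)\ell_\omega(y)$. This proves the lemma.\qed

\section{Rainbow clique subdivisions}

In this section we prove Theorem~\ref{thm-subdivision}. Asymptotic notation refers to $n\to\infty$ with $t$ fixed. Set
\[p=\frac1{t(t-1)},\qquad M=100t^4\log n,\qquad h=\frac{\log n}{100},\qquad k=\log n+h.\]
Lemma~\ref{lem-expander} gives a $(\lambda,h)$-expander $(\Gamma,\pi)$ with $\lambda\ge39t^4\log\log n$. By Lemma~\ref{lem-basic}, $\Gamma$ has at least $\lambda>t$ vertices. Let $S=\{x_1,\dots,x_t\}$ consist of $t$ vertices of largest weight. The other vertices have total weight at least $1-t/\lambda\ge1/2$, so $\pi(x_i)\ge1/(2n)$ for every $i$.

Let $\Omega$ be the disjoint union of $\C$ and $V(\Gamma)\setminus S$. For $\omega\subseteq\Omega$, a walk in $\Gamma$ is \emph{$\omega$-good} if its colours are distinct and all its colours and internal vertices lie in $\omega$. Fix $x\in S$. For $y\notin S$, let $\ell_\omega(y)$ be the length of a shortest $\omega$-good walk from $x$ to $y$, or $M$ if there is no such walk of length less than $M$. For $y\in S$, let $\ell_\omega(y)=M$. This is a cost family.

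\begin{claim}\label{claim-reach}
For every $x\in S$, we have $\EE_p\sum_y\pi(y)\ell_\omega(y)\le3\log n$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm-subdivision} assuming Claim~\ref{claim-reach}]
Assign each element of $\Omega$ independently and uniformly to one of the $1/p$ ordered pairs $(i,j)$ with $i\ne j$. This partitions $\Omega$ into $p$-random sets $\omega_{ij}$. Let $N_{ij}$ be the set of vertices of cost $M$ for $x=x_i$ and $\omega=\omega_{ij}$.

By the claim, $\EE\,\pi(N_{ij})\le3/(100t^4)\le0.03p^2$. Markov's inequality and a union bound show that, with probability at least $0.76$, every $N_{ij}$ has weight at most $p/8$. The total weight of the vertices in $\omega_{ij}$ has mean $p-o(1)$ and variance at most $1/\lambda=o(1)$. So with probability $1-o(1)$ it is at least $p/2$ for all $(i,j)$.

Fix an outcome with both properties. For each $i<j$, choose a vertex $y\in\omega_{ij}\setminus(N_{ij}\cup N_{ji})$. Join $x_i$ to $y$ by an $\omega_{ij}$-good walk and $x_j$ to $y$ by an $\omega_{ji}$-good walk, each of length less than $M$. Their union contains a rainbow path from $x_i$ to $x_j$ of length less than $2M$, whose colours and internal vertices lie in $\omega_{ij}\cup\omega_{ji}$. These paths form the required subdivision.
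\end{proof}

\begin{proof}[Proof of Claim~\ref{claim-reach}]
We verify \eqref{eq-differential} for $p/2\le q\le p$, with $w(q)=16/p$ and $\eta=o(1)$. Write $g_\omega$, $Z_\omega$ and $\mu_\omega$ for the quantities associated with $\ell_\omega$. For $u\notin S$, put
\[Y_\omega(u)=\sum_{v\notin S:\ uv\in E(\Gamma)}X_{\ell_\omega}(u,v).\]
Pairs $(u,v)$ with $u\in S$ have no excess, since $\ell_\omega(u)=M$. Pairs with $v\in S$ have total excess at most $4t\,\tau(\beta)$. As $\theta(\beta)\le3\tau(\beta)$, Lemma~\ref{lem-excess} gives
\begin{equation}\label{eq-sub-start}
(1-\beta^2)\KL(\mu_\omega)\le\beta^2k+\frac{12t}\lambda\tau(\beta)^2+\frac{\theta(\beta)}\lambda\sum_{u\notin S}Y_\omega(u).
\end{equation}

\emph{Step 1: typical sets.} Let $W$ be the sum of $\psi(x,v)$ over the neighbours $v\notin S$ of $x$ for which the colour of $xv$ lies in $\omega$. Call $\omega$ \emph{typical} if $W\ge p\,d_\pi(x)/4$. The colours at $x$ are distinct, so $W$ is a sum of independent terms. Since $d_\pi(x)\ge\lambda h\to\infty$, its mean is at least $q(d_\pi(x)-4t)\ge0.45p\,d_\pi(x)$, and its variance is at most $4p\,d_\pi(x)$. By Chebyshev's inequality, $\omega$ fails to be typical with probability at most
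\[\delta:=\frac{100}{p\lambda h}=o(1/M).\]

Each neighbour $v$ counted in $W$ has $\ell_\omega(v)=1$, and $\pi(v)\ge\pi(x)\psi(x,v)$ by \eqref{eq-psi}. Hence a typical $\omega$ satisfies
\begin{equation}\label{eq-Z-lower}
Z_\omega\ge e^{-2/3}\pi(x)W\ge p\,\pi(x)d_\pi(x)/8.
\end{equation}
Every $u\notin S$ has $\pi(u)\le\pi(x)$, and the function $z(\log(1/z)+h)$ is increasing on $(0,1]$ since $h\ge1$. So $\pi(u)d_\pi(u)\le\pi(x)d_\pi(x)$ by Definition~\ref{def-expander}(i). For typical $\omega$ it follows that
\begin{equation}\label{eq-atom}
Y_\omega(u)\le\pi(u)d_\pi(u)/Z_\omega\le8/p.
\end{equation}

For atypical $\omega$ we use the bound
\begin{equation}\label{eq-crude}
\KL(\mu_\omega)\le4M\tau(\beta)^2,
\end{equation}
which holds for every $\omega$. Indeed, $|\log(\mu_\omega/\pi)|\le\beta M$ everywhere, so $\KL(\mu_\omega)\le M$. If $\beta M\le1$, we also have $\KL(\mu_\omega)\le\sum_u\pi(u)(\mu_\omega(u)/\pi(u)-1)^2\le4\beta^2M^2$.

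\emph{Step 2: vertices in $\omega$.} Fix a colour $c$ and condition on $\omega-c$. Let $P$ consist of the pairs $(u,v)$ of colour $c$ with $u\in\omega$ and $v\notin S$. Appending $uv$ to an $(\omega-c)$-good walk ending at $u$ gives an $(\omega+c)$-good walk. So $\ell_{\omega+c}(v)\le\ell_{\omega-c}(u)+1$ for $(u,v)\in P$, and this remains true when $\ell_{\omega-c}(u)=M$. Apply Lemma~\ref{lem-matching} and sum over $c$. Since $m(q)\le2$, we obtain
\begin{equation}\label{eq-inside}
\EE_q\sum_{u\in\omega\cap V(\Gamma)}Y_\omega(u)\le2\sum_{c\in\C}\EE_qI_c.
\end{equation}

\emph{Step 3: vertices outside $\omega$.} Let $\omega$ be typical, let $u$ be a vertex outside $\omega\cup S$, and put $\omega'=\omega+u$. We claim that
\begin{equation}\label{eq-outside}
Y_\omega(u)\le2Y_{\omega'}(u)+(16/p)I_u(\omega).
\end{equation}
If $Z_{\omega'}>2Z_\omega$, then $I_u(\omega)>\log2$ and this follows from \eqref{eq-atom}. Suppose that $Z_{\omega'}\le2Z_\omega$. Since $g_\omega\le g_{\omega'}$, every neighbour $v$ of $u$ satisfies
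\[\big(e^{-\beta}g_\omega(u)-g_\omega(v)\big)_+\le\big(e^{-\beta}g_{\omega'}(u)-g_{\omega'}(v)\big)_++\big(g_{\omega'}(v)-g_\omega(v)\big).\]
Multiply by $\pi(u)\psi(u,v)$, which is at most $\pi(v)$, and sum over $v\notin S$. This gives
\[Z_\omega Y_\omega(u)\le Z_{\omega'}Y_{\omega'}(u)+Z_{\omega'}-Z_\omega.\]
Now \eqref{eq-outside} follows, because $z-1\le2\log z$ for $1\le z\le2$.

\emph{Step 4: conclusion.} Adding $u$ to $\omega$ multiplies its probability by $q/(1-q)$. Thus \eqref{eq-inside} and \eqref{eq-outside} give
\begin{align*}
\EE_q\Big[\mathbf 1_{\omega\text{ typical}}\sum_{u\notin S}Y_\omega(u)\Big]&\le\Big(1+\frac{2(1-q)}q\Big)\cdot2\sum_{c\in\C}\EE_qI_c+\frac{16}p\sum_{u\notin S}\EE_qI_u\\
&\le-\frac{16}p\,\partial_qF,
\end{align*}
where we used $q\ge p/2$ and \eqref{eq-identities}. Apply \eqref{eq-sub-start} to typical $\omega$ and \eqref{eq-crude} to the others. We obtain \eqref{eq-differential} with $w=16/p$ and $\eta=12t/\lambda+4M\delta=o(1)$.

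For large $n$,
\[\lambda\int_{p/2}^p\frac{dq}{w(q)}=\frac{\lambda p^2}{32}\ge\frac{39}{32}\log\log n\ge\log M+3.\]
By \eqref{eq-Z-lower}, a typical $\omega$ has $Z_\omega\ge\pi(x)\ge1/(2n)$, and every $\omega$ has $Z_\omega\ge e^{-M}$. Hence $F(p/2,2/3)\le\log(2n)+\delta M$. Lemma~\ref{lem-integration} now bounds the average cost by $(2.32+o(1))\log n$, which proves the claim.
\end{proof}

\section{Almost rainbow cycles}

With a small penalty $M$, Proposition~\ref{prop-cost} gives walks with few irregular steps. We also need many steps of distinct colours, and we obtain these from a stationary random walk.

\begin{proof}[Proof of Theorem~\ref{thm-almost}]
Apply Lemma~\ref{lem-expander} with $h=(\log n)/100$, obtaining $(\Gamma,\pi)$ with $\lambda\ge3(\log(1/\eps)+12)/1.01$. Let $M=2000/\eps$ and $p=(1-1/\lambda)/2$. Since $m\ge1$, \eqref{eq-J} gives
\[\lambda J(p)\ge0.34\lambda-\tfrac12\ge\log(1/\eps)+11.5\ge\log M+3.\]
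Put each colour independently into $A$, $B$ or $R$, with probabilities $p$, $p$ and $1/\lambda$.

Choose a vertex $x$ according to $\pi$, and go through the colours of $R$ in a fixed order. When the current vertex $u$ lies on an edge $uv$ of the current colour, move to $v$ with probability $\pi(v)/(\pi(u)+\pi(v))$. Otherwise stay at $u$. Each such operation preserves $\pi$. We obtain a rainbow walk $W_0$ from $x$ to a vertex $x'$, and conditionally on $(A,B,R)$ both $x$ and $x'$ have distribution $\pi$. By \eqref{eq-euler} and Definition~\ref{def-expander}(i), the length $s$ of $W_0$ satisfies
\[\EE s=\frac1\lambda\sum_{uv\in E(\Gamma)}\frac{2\pi(u)\pi(v)}{\pi(u)+\pi(v)}=\frac{H(\pi)+h}2\ge\frac{\log n}{200}.\]

Choose $y$ independently according to $\pi$. Let $W_1$ be a walk from $x'$ to $y$ of least $A$-cost, and let $W_2$ be a walk from $x$ to $y$ of least $B$-cost. Each of the pairs $(x',y)$ and $(x,y)$ is independent of $(A,B,R)$ and has distribution $\pi\times\pi$. As $H(\pi)\le\log n$, Proposition~\ref{prop-cost} bounds the expected cost of each walk by $2.32\log n$. If $b$ is their total number of irregular steps, then
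\[\EE[2b/\eps]\le\frac{9.28\log n}{\eps M}<\frac{\log n}{200}\le\EE s.\]
Fix an outcome with $s>2b/\eps$. Then $b<\eps(s-b)$.

The walks $W_0$, $W_1$ and the reverse of $W_2$ form a closed walk. Apart from the $b$ irregular steps, all its steps have distinct colours. Let $E'$ be the set of edges traversed an odd number of times, and call an edge \emph{bad} if some irregular step traverses it. There are at most $b$ bad edges. The other edges of $E'$ have distinct colours, and they include at least $s-b$ edges of $W_0$. So $E'$ is non-empty, and fewer than $\eps|E'|$ of its edges are bad. Every vertex has even degree in $E'$, so $E'$ decomposes into cycles. In one of these cycles the proportion of bad edges is less than $\eps$, as required.
\end{proof}

\section{Applications and connections to additive number theory}

\begin{proof}[Proof of Corollary~\ref{cor-group}]
We use the construction from \cite{ABSZZ}. Take two copies of the group, and for each $s\in S$ join every $g$ in the first copy to $gs$ in the second by an edge of colour $s$. This is a properly edge-coloured $|S|$-regular bipartite graph on $2N$ vertices. By Theorem~\ref{thm-main} it has a rainbow cycle of length $2j\le5\log(2N)$. Reading its colours from a vertex in the first copy gives the relation.
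\end{proof}

In the other direction, the Gilbert--Varshamov construction gives graphs without short rainbow cycles.

\begin{observation}\label{obs-girth}
Let $n=2^r$ and let $d=\Theta(\log n\log\log n)$ be an integer. There is a properly edge-coloured $d$-regular graph on $n$ vertices in which every rainbow cycle has length at least $(1-o(1))\log n/\log\log\log n$.
\end{observation}

\begin{proof}
We can choose an integer $L=(1-o(1))\log n/\log\log\log n$ with $\sum_{i\le L}\binom di\le(ed/L)^L<n$. Pick $d$ vectors in $\mathbb F_2^r$ one at a time, each different from all sums of at most $L$ earlier ones. No non-empty set of at most $L+1$ of them sums to zero. Colour their Cayley graph by generators. The colours of a rainbow cycle sum to zero, so it has more than $L$ edges.
\end{proof}

\section{Concluding remarks}

The main open problem is still whether average degree $O(\log n)$ forces a rainbow cycle. The same bound is conjectured for rainbow subdivisions of a fixed clique, see \cite{Montgomery}. In our proof the factor $\log\log n$ is the logarithm of the penalty $M$, which must exceed the total length in order to exclude every repetition. It is explained in \cite{ABSZZ} that splitting the palette of an expander at random cannot succeed at degree $O(\log n)$. Since we also split at random, we do not expect the present argument alone to remove this factor.

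Theorem~\ref{thm-main} and Observation~\ref{obs-girth} leave a small gap for the length.

\begin{qn}
Does average degree $C\log n\log\log n$ force a rainbow cycle of length $O(\log n/\log\log\log n)$ in every proper edge-colouring, for some constant $C$?
\end{qn}

In Theorem~\ref{thm-subdivision} we lose one factor of $t^2$ by splitting the colours and another by splitting the vertices. The second loss seems avoidable.

\begin{qn}
Can the factor $t^4$ in the degree bound of Theorem~\ref{thm-subdivision} be replaced by $t^2$?
\end{qn}

\end{document}
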